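\documentclass[10pt,twocolumn,journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Propelinear 1-perfect codes over groups\\ and the prime power condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a $1$-perfect code of length $n>1$ over a finite group of order $q$
is an orbit of a group of translations composed with coordinate
permutations, then $q$ is a prime power. This extends Lenstra's theorem
of 1972 from group codes to propelinear codes over groups, for all
lengths. The conclusion also holds for orbits of affine isometries over
an abelian group and for orbits of any nilpotent group of isometries.
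\end{abstract}

\section{Introduction}
\IEEEPARstart{O}{ne} of the oldest questions of coding theory is whether
there is a nontrivial perfect code over an alphabet whose size $q$ is not
a prime power. The answer is negative for codes correcting three or more
errors, and for two errors it is negative for large families of
alphabets; see \cite{Heden} and \cite{Bennett}. For one error, much less
is known. The sphere-packing condition and Lloyd's condition hold for
every $q$ at all the lengths $n=(q^k-1)/(q-1)$, so they exclude no
alphabet. Golomb and Posner \cite{GP} ruled out $(n,q)=(7,6)$, and Heden
and Roos \cite{HR} found a divisibility condition that rules out, for
example, $(19,6)$. The classical result valid for all lengths is due to
Lenstra \cite{Lenstra}: if the alphabet is a group $H$ and a nontrivial
perfect code is a subgroup of $H^n$, then $|H|$ is a prime power.

Propelinear codes \cite{RBH} generalize group codes. In their original
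form, every codeword $c$ carries a coordinate permutation $\pi_c$, and the
maps $z\mapsto c+\pi_c(z)$ form a group that acts regularly on the code.
The permutations enlarge the class greatly. Over a finite field, there is
essentially one linear $1$-perfect code of each admissible length $n$,
whereas Krotov and Potapov \cite{KP} constructed $\exp(\Omega(n^2))$
nonequivalent $1$-perfect codes with a group of this form. Other
propelinear perfect and extended perfect codes appear in \cite{BRMS} and
\cite{Mog}. Since such codes escape Lenstra's theorem, they are a natural
place to look for perfect codes over new alphabets.

We prove that this search cannot succeed, whatever the length and
whatever the group $H$ (Corollary~\ref{c:main}). The action on the code
need only be transitive. If $H$ is abelian, automorphisms of $H$ may also
be applied in the coordinates. Alternatively, one may take an arbitrary
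nilpotent group of isometries, with no structure on the alphabet. We do
not settle the case of a non-nilpotent group with unrestricted
permutations of the alphabet (Problem~\ref{pr}).

For an additive code, the reason behind Lenstra's theorem is simple. If
$q=rs$ with coprime $r$ and $s$, then the code is the product of its
$r$-ary and $s$-ary projections. Both correct one error, and the two
sphere-packing bounds make the product too small. In the presence of
coordinate permutations, the code need not be a product, and the
projections need not correct any errors. Our argument is different. We
show that each projection forces the other to contain whole faces of
dimension $(n-1)/q$. A second-moment estimate allows fewer than $q^3$
relevant directions of these faces, while divisibility demands more than
$q^3$, except at two lengths. The group is needed only to make the
projections uniform and to exclude these two lengths.

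The notation and two basic lemmas are given in Section~\ref{s:pre}.
Section~\ref{s:main} states two theorems and derives their corollaries.
The theorems are proved in Sections~\ref{s:p2} and~\ref{s:p1}.
Section~\ref{s:rem} discusses the hypotheses and an open problem.

\section{Preliminaries}\label{s:pre}
Let $Q$ be an alphabet of size $q\ge2$, and let $[n]=\{1,\ldots,n\}$. The
\emph{density} of a code $C\subset Q^n$ is $|C|/q^n$. The code is
\emph{$\lambda$-fold $1$-perfect} if every word is within Hamming distance
$1$ of exactly $\lambda$ codewords (see, e.g., \cite{Kro}); it is
\emph{$1$-perfect} if $\lambda=1$. For $D\subset[n]$, a \emph{$D$-face}
consists of all words that agree with a given word outside $D$. An
$\{i\}$-face is a \emph{line} of direction $i$.

\subsection{Components of functions}
For a real function $g$ on $Q^n$, we write $\E g$ for its mean and put
$\|g\|^2=\E(g^2)$. Let $\E_Dg(z)$ be the mean of $g$ over the $D$-face
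through $z$. The operators $\E_i=\E_{\{i\}}$ are commuting orthogonal
projections. Hence $g$ is the sum of its \emph{components}
$$
 g^T=\prod_{i\in T}(1-\E_i)\prod_{i\notin T}\E_i\,g,\qquad T\subset[n],
$$
and components with different $T$, of the same function or of two
functions, are orthogonal. Clearly, $\E_ig^T$ is $0$ for $i\in T$ and is
$g^T$ for $i\notin T$.

The next lemma is essentially Lloyd's theorem for one error, together
with the sphere-packing bound.

\begin{lemma}\label{l:lloyd}
Let $n>1$, and let $f$ be the indicator of a $\lambda$-fold $1$-perfect
code in $Q^n$ of density $\delta$, $0<\delta<1$. Then
$$
 u=\frac{n-1}{q}\quad\text{and}\quad w=n-u=u(q-1)+1
$$
are positive integers, $\delta=\lambda/(qw)$, and $f^T=0$ unless
$|T|\in\{0,w\}$. Moreover, $\E_Zf\le q\delta$ whenever $|Z|=u$.
\end{lemma}
\begin{IEEEproof}
By definition, $q\sum_i\E_if-(n-1)f=\lambda$. So, $f^T\ne0$ with
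$T\ne\emptyset$ implies $q(n-|T|)=n-1$. Such a $T$ exists because $f$ is
not constant. Taking means, we get
$\lambda=(n(q-1)+1)\delta=qw\delta$. Finally, a codeword in a $Z$-face is
within distance $1$ of exactly $w$ words of that face, and every word is
counted in this way at most $\lambda$ times. Thus
$\E_Zf\le\lambda/w=q\delta$.
\end{IEEEproof}

From now on, $Z$ always denotes a $u$-subset of $[n]$. A function $g$ on
the words of length $n$, over any alphabet, is called \emph{pure} if
$g^T=0$ unless $|T|\in\{0,w\}$. We abbreviate $g^{[n]\setminus Z}$ to
$g_Z$. A pure function satisfies
\begin{align}
 \E_Dg&=\E g+\sum_{Z\supseteq D}g_Z,\label{e:face}\\
 \sum_{i=1}^n\E_ig&=ug+w\,\E g.\label{e:lines}
\end{align}

\subsection{Isometries, transitivity, split groups}
Every isometry of $Q^n$ has the form
\begin{equation}\label{e:iso}
 z\mapsto\big(\psi_1(z_{\pi^{-1}(1)}),\ldots,\psi_n(z_{\pi^{-1}(n)})\big),
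\end{equation}
where $\pi$ permutes $[n]$ and each $\psi_i$ permutes $Q$. A code is
\emph{transitive} if it is an orbit of a group $G$ of isometries, and
\emph{propelinear} if $G$ can be chosen to act regularly on it. By $G_i$
we denote the subgroup of $G$ defined by $\pi(i)=i$.

Write $q=\prod_pq_p$, where $q_p$ is a power of the prime $p$, and suppose
that $Q$ is identified with a product $\prod_pQ_p$, $|Q_p|=q_p$. A
permutation of $Q$ is \emph{split} if it acts on every factor $Q_p$
separately. A group of isometries is \emph{split} if all $\psi_i$ in
(\ref{e:iso}) are split, for all its elements. No condition is imposed on
the coordinate permutations. If $q$ is a prime power, then every group is
split.

\begin{lemma}\label{l:local}
Let $n>1$ and $q>2$. If a $1$-perfect code $C\subset Q^n$ is an orbit of
$G$, then every $G_i$ is transitive on the symbols in the coordinate $i$.
\end{lemma}
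\begin{IEEEproof}
Let $\Omega$ be an orbit of $G$ on the pairs (coordinate, symbol). The
function $g(z)=|\{i:(i,z_i)\in\Omega\}|$ has a constant value $c$ on $C$.
The function $h=(g-c)^2$ is a sum of functions of at most two coordinates.
Since $w\ge q>2$, Lemma~\ref{l:lloyd} gives $0=\E(fh)=\delta\,\E h$.
Hence $g$ is constant on $Q^n$. This means that, for each $i$, the orbit
$\Omega$ contains either all of the pairs $(i,a)$, $a\in Q$, or none.
\end{IEEEproof}

\section{Main results}\label{s:main}
\subsection{Transitive codes}
The following theorem is proved in Section~\ref{s:p1}.

\begin{theorem}\label{t:main}
If a $1$-perfect code of length $n>1$ over an alphabet of size $q$ is an
orbit of a split group, then $q$ is a prime power.
\end{theorem}

\begin{corollary}\label{c:main}
Let a $1$-perfect code $C\subset Q^n$, $n>1$, be an orbit of a group $G$
of isometries. Each of the following conditions implies that $q$ is a
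prime power.
\begin{itemize}
\item[(a)] $Q$ is a finite group, and the elements of $G$ have the form
$z\mapsto c\cdot\pi(z)$, where $c\in Q^n$ and $\pi$ is a coordinate
permutation.
\item[(b)] $Q$ is an abelian group, and every $\psi_i$ is an automorphism
followed by a translation; or $Q$ is a commutative ring, and every
$\psi_i$ is given by a polynomial.
\item[(c)] $G$ is nilpotent.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Suppose that $q$ is not a prime power.

(b) The group or ring $Q$ is the direct product of its $p$-primary parts,
and the indicated permutations act on these parts separately. So,
Theorem~\ref{t:main} applies.

(c) The group $G_i$, as well as the stabilizer of a symbol in it, is the
direct product of its Sylow subgroups. By Lemma~\ref{l:local}, the set of
symbols in the coordinate $i$ is therefore a product of sets of sizes
$q_p$. Here the $p$th factor is the set of orbits of the unique Hall
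$p'$-subgroup of $G_i$. An element of $G$ that sends $i$ to $j$ conjugates
these subgroups of $G_i$ to those of $G_j$. Hence $G$ is split after a
suitable renaming of the symbols in every coordinate.

(a) Let $Q$ be solvable. By Hall's theorem, it has a subgroup $H_p$ of
index $q_p$ for every $p$. These subgroups have trivial intersection, so
$a\mapsto(aH_p)_p$ is a bijection from $Q$ to $\prod_pQ/H_p$. Left
multiplications are split with respect to it, and Theorem~\ref{t:main}
applies.

Now let $Q$ be nonsolvable; then $n>q\ge60$. Let $B$ be the largest
solvable normal subgroup of $Q$, and let $A/B\cong L^m$ be a minimal
normal subgroup of $Q/B$, where $L$ is nonabelian and simple. The elements
of $G$ with $\pi=\mathrm{Id}$ form a normal subgroup $K\le Q^n$ whose
index in $G$ divides $n!$. As $C$ has minimum distance at least $3$, every
nonidentity element of $K$ has at least three nonidentity entries.

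Put $J=K\cap A^n$, and let $\bar J$ be its image in $(A/B)^n=L^{mn}$. The
group $J$ is normal in $G$, so by Lemma~\ref{l:local} its projection to
any coordinate is normal in $Q$. Consequently, the projection of $\bar J$
to any factor $L$ is trivial or surjective. By Scott's lemma
\cite[p.~328]{Scott}, such a subgroup is a direct product of diagonal
copies of $L$ supported on pairwise disjoint sets of factors. Let $j$ be
the number of copies.

Suppose that one copy involves at most two of the $n$ coordinates. The
last term of the derived series of its preimage in $J$ is nontrivial, and
it is trivial in all other coordinates because $B$ is solvable. This is
impossible; so, $j\le mn/3$.

The order of $K$ divides $|Q/A|^n|L|^j|B|^n=q^n/|L|^{mn-j}$, and
$|C|=q^n/(qw)$ divides $n!\,|K|$. Thus $|L|^{mn-j}$ divides $n!\,qw$. An
odd prime divisor of $|L|$ occurs in $n!$ fewer than $n/2$ times, whence
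$qw\ge3^{2n/3-n/2}=3^{n/6}$. But $qw=n(q-1)+1<n^2<3^{n/6}$ for $n>60$.
\end{IEEEproof}

Over a prime power alphabet, the lengths of $1$-perfect codes are exactly
those of the Hamming codes \cite{MWS}, which satisfy (a), (b), and (c).
So, in each of the three classes, a $1$-perfect code of length $n>1$
exists if and only if $q$ is a prime power and $n=(q^k-1)/(q-1)$ for some
integer $k\ge 2$.

\subsection{Codes with uniform projections}
Let $Q=R\times S$, where $r=|R|$ and $s=|S|$ are coprime and greater than
$1$. We write a word as $(x,y)$, $x\in R^n$, $y\in S^n$. For a code $C$,
put
\begin{align*}
 C_x&=\{y:(x,y)\in C\},& X&=\{x:C_x\ne\emptyset\},\\
 C^y&=\{x:(x,y)\in C\},& Y&=\{y:C^y\ne\emptyset\}.
\end{align*}
We say that $C$ has \emph{uniform projections} if $|C_x|$ is the same for
all $x\in X$ and $|C^y|$ is the same for all $y\in Y$. The next theorem,
proved in Section~\ref{s:p2}, assumes no symmetry.

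\begin{theorem}\label{t:uni}
If a $\lambda$-fold $1$-perfect code in $(R\times S)^n$ has uniform
projections, then the reduced denominator of its density divides $r^n$,
$s^n$, or $q^3$.
\end{theorem}

\begin{corollary}\label{c:uni}
A $1$-perfect code of length $n>1$ with uniform projections has $n=q+1$
and $w=q$, or $n=q^2+q+1$ and $w=q^2$.
\end{corollary}
\begin{IEEEproof}
The denominator $qw$ divides neither $r^n$ nor $s^n$. So, $q^2=ww'$ for an
integer $w'$. We have $w\ge q$ and $w'\equiv w\equiv1\pmod{q-1}$. Hence
either $w'=1$, or $w'\ge q$ and $w=q$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{t:uni}}\label{s:p2}
Let $\delta$, $\rho$, and $\tau$ be the densities of $C$, $X$, and $Y$; we
may assume that $C$ is nonempty. By uniformity,
\begin{equation}\label{e:dens}
 \delta=\frac{\rho\,|C_x|}{s^n}=\frac{\tau\,|C^y|}{r^n},
 \qquad x\in X,\ y\in Y.
\end{equation}
There is nothing to prove if $n=1$, $\rho=1$, or $\tau=1$. Throughout this
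section, we assume that $n>1$ and $\rho,\tau<1$.

Let $f$, $\alpha$, and $\beta$ be the indicators of $C$, $X$, and $Y$. The
mean of $f$ over $y$ is $(\delta/\rho)\alpha$. By Lemma~\ref{l:lloyd},
$\alpha$ is pure, and so is $\beta$. We start with a case of the
Bierbrauer--Friedman bound \cite{Bie}.

\begin{lemma}\label{l:bf}
We have $1-\rho>\frac{s-1}{q-1}$ and $1-\tau>\frac{r-1}{q-1}$.
\end{lemma}
\begin{IEEEproof}
Apply (\ref{e:lines}) to $\alpha$ at a word outside $X$. Every term on the
left is at most $(r-1)/r$, so $w\rho\le n(r-1)/r$. Since $n/w<q/(q-1)$, we
get $\rho<s(r-1)/(q-1)$. The second inequality is symmetric.
\end{IEEEproof}

For $D\subset[n]$, denote by $X_D$ the union of the $D$-faces of $R^n$
that lie entirely in $X$. The interaction between the two projections
comes from the following lemma, which also holds with their roles
interchanged.

\begin{lemma}\label{l:cyl}
If $x\notin X_Z$, then $\sum_{y\in C_x}\beta_Z(y)=0$.
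\end{lemma}
\begin{IEEEproof}
Denote the sum by $h(x)$. Fix $i\in Z$ and put $g=h-\E_ih$. The function
$g(x)\beta_Z(y)$ on $Q^n$ is annihilated by $\E_i$ because of its first
factor, and by all $\E_j$ with $j\notin Z$ because of the second. So, each
of its nonzero components involves at least $w+1$ coordinates, and it is
orthogonal to $f$. In other words, $\E(gh)=0$. But $\E(gh)=\|g\|^2$;
hence $g=0$.

Thus $h$ is constant on every $Z$-face. It vanishes outside $X$, and
therefore on every $Z$-face not contained in $X$.
\end{IEEEproof}

Let $\M$ denote the mean over the codewords $(x,y)\in C$; that is,
$\M g=\E(fg)/\delta$. For a uniformly random codeword, $x$ is uniform on
$X$ and $y$ is uniform on $Y$. In particular,
\begin{equation}\label{e:mean}
 \M\beta_Z=\E(\beta\beta_Z)/\tau=\|\beta_Z\|^2/\tau.
\end{equation}
Note also that by (\ref{e:face}) we have $\alpha_Z=\E_Z\alpha-\rho$, which
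equals $1-\rho$ on $X_Z$.

\begin{lemma}\label{l:mu}
There are numbers $\mu_Z\ge0$ with $\sum_Z\mu_Z=1$ such that
$$
 \|\alpha_Z\|^2=\mu_Z\,\rho(1-\rho),\qquad
 \|\beta_Z\|^2=\mu_Z\,\tau(1-\tau).
$$
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{l:cyl}, the words $x\notin X_Z$ contribute nothing to either
$\M(\alpha_Z\beta_Z)$ or $\M\beta_Z$. Therefore,
$$
 \M(\alpha_Z\beta_Z)=(1-\rho)\,\M\beta_Z=(1-\rho)\|\beta_Z\|^2/\tau.
$$
By symmetry, the same number equals $(1-\tau)\|\alpha_Z\|^2/\rho$. So, the
two formulas define the same $\mu_Z$. Finally,
$\sum_Z\|\alpha_Z\|^2=\|\alpha-\rho\|^2=\rho(1-\rho)$.
\end{IEEEproof}

\begin{lemma}\label{l:xi}
The density $\xi_Z$ of $X_Z$ satisfies
\begin{align}
 \xi_Z&\le\mu_Z\,\frac{(r-1)\rho}{r(1-\rho)},\label{e:up}\\
 \xi_Z^2&\ge\mu_Z\,\frac{\rho(1-\tau)}{q\tau}.\label{e:low}
\end{align}
\end{lemma}
\begin{IEEEproof}
Fix $j\notin Z$. The sum of $\alpha_Z$ over a line of direction $j$ is
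zero. If such a line has $k$ words in $X_Z$, then $k<r$, and the sum of
$\alpha_Z^2$ over the line is at least
$$
 (1-\rho)^2\Big(k+\frac{k^2}{r-k}\Big)\ge(1-\rho)^2\frac{kr}{r-1}.
$$
Hence $\|\alpha_Z\|^2\ge\xi_Z(1-\rho)^2r/(r-1)$, which is (\ref{e:up}).

Let $\chi(x)$ be the indicator of $X_Z$; then $\M\chi=\xi_Z/\rho$. The
function $\chi(x)\beta_Z(y)^2$ is constant on the $Z$-faces of $Q^n$. By
the last claim of Lemma~\ref{l:lloyd},
$$
 \M(\chi\beta_Z^2)=\E\big((\E_Zf)\,\chi\beta_Z^2\big)/\delta
 \le q\,\xi_Z\|\beta_Z\|^2.
$$
Now (\ref{e:mean}), Lemma~\ref{l:cyl}, and the Cauchy--Schwarz inequality
give
$$
 \frac{\|\beta_Z\|^4}{\tau^2}=\big(\M(\chi\beta_Z)\big)^2
 \le\frac{\xi_Z}{\rho}\cdot q\,\xi_Z\|\beta_Z\|^2,
$$
and (\ref{e:low}) follows from Lemma~\ref{l:mu}.
\end{IEEEproof}

Put $\cZ=\{Z:\mu_Z>0\}$. Since (\ref{e:up}) is linear in $\xi_Z$ and
(\ref{e:low}) is quadratic, a nonzero $\mu_Z$ cannot be small. This bounds
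$|\cZ|$ independently of the length.

\begin{lemma}\label{l:few}
We have
\begin{equation}\label{e:few}
 |\cZ|<\frac{q(r-1)(s-1)}{r}\cdot\frac{\rho}{(1-\rho)^2}<q^3.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $Z\in\cZ$, square (\ref{e:up}) and compare it with (\ref{e:low}):
$$
 \frac1{\mu_Z}\le q\cdot\frac{\tau}{1-\tau}\cdot
 \frac{(r-1)^2}{r^2}\cdot\frac{\rho}{(1-\rho)^2}.
$$
By Lemma~\ref{l:bf}, $\tau/(1-\tau)<r(s-1)/(r-1)$. As $\sum\mu_Z=1$, the
first inequality follows. Lemma~\ref{l:bf} also gives
$\rho/(1-\rho)^2<s(r-1)(q-1)/(s-1)^2$. So, the middle expression in
(\ref{e:few}) is less than
$$
 q(q-1)\,\frac{(r-1)^2s}{r(s-1)}<\frac{q^3}{s-1}\le q^3.
$$
\end{IEEEproof}

The opposite bound comes from counting words in faces, as in the
divisibility conditions of \cite{HR} and \cite{BKMTV}. Here the count is
applied to small faces of the projections.

\begin{lemma}\label{l:many}
Let $1\le d\le n$. If $q^d\delta$ is not an integer, then every $d$-subset
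of $[n]$ lies in a member of $\cZ$, and $|\cZ|>q^d$.
\end{lemma}
\begin{IEEEproof}
Suppose that a $d$-set $D$ lies in no member of $\cZ$. By (\ref{e:face})
and Lemma~\ref{l:mu}, $\E_D\alpha=\rho$ and $\E_D\beta=\tau$. Hence
$r^d\rho$ and $s^d\tau$ are integers. By (\ref{e:dens}), so are
$r^ds^n\delta$ and $r^ns^d\delta$. Since $r$ and $s$ are coprime,
$q^d\delta$ is an integer, a contradiction.

It follows that $|\cZ|\binom ud\ge\binom nd$, and in particular $d\le u$.
It remains to note that $n-j>q(u-j)$ for all $j\ge0$.
\end{IEEEproof}

We have $n\ge q+1>3$. By Lemmas~\ref{l:few} and~\ref{l:many}, $q^3\delta$
is an integer, which proves Theorem~\ref{t:uni}.

\section{Proof of Theorem~\ref{t:main}}\label{s:p1}
Suppose that $q$ is not a prime power and that a $1$-perfect code $C$ of
length $n>1$ is an orbit of a split group $G$. Distribute the factors
$Q_p$ in any way between two nontrivial alphabets $R$ and $S$. Then $G$
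acts by isometries on $R^n$ and on $S^n$, with the same coordinate
permutations. The sets $X$ and $Y$ are orbits, and the projections are
uniform. Since $\delta=1/(qw)$, equation (\ref{e:dens}) shows that
$\rho,\tau<1$. Thus all of Section~\ref{s:p2} applies, and only the two
lengths in Corollary~\ref{c:uni} remain.

Write $X_i=X_{\{i\}}$. Let $\ell_i(y)$ be the number of words of $Y$ on the
line of direction $i$ through $y$.

\begin{lemma}\label{l:avg}
If $x\in X\setminus X_i$, then the mean of $\ell_i$ over $C_x$ is $s\tau$.
\end{lemma}
\begin{IEEEproof}
By (\ref{e:face}), $\ell_i=s\tau+s\sum_{Z\ni i}\beta_Z$. For $Z\ni i$ we
have $X_Z\subset X_i$, so Lemma~\ref{l:cyl} applies to every $\beta_Z$ in
this sum.
\end{IEEEproof}

\subsection{The length $q+1$}
Here $u=1$ and $\delta=q^{-2}$. We may assume that $r<s$. By transitivity,
every $x\in X$ belongs to the same number $t$ of the sets
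$X_1,\ldots,X_n$.

The integer $\sum_{i:\,x\notin X_i}\ell_i(y)$ is a $G$-invariant function
of $(x,y)$, so it is constant on $C$. By Lemma~\ref{l:avg} and
(\ref{e:dens}), its value is
$$
 (n-t)s\tau=\frac{(n-t)r^{n-2}}{s\,|C^y|}.
$$
Therefore $s$ divides $n-t$; that is, $t\equiv1\pmod s$. On the other
hand, (\ref{e:up}) and Lemma~\ref{l:bf} give
$$
 t=\sum_{i=1}^n\frac{\xi_{\{i\}}}{\rho}\le\frac{r-1}{r(1-\rho)}
 <\frac{(r-1)(q-1)}{r(s-1)}<s.
$$
Hence $t=1$, and the sets $X_i$ partition $X$.

By Lemma~\ref{l:many} with $d=1$ and by (\ref{e:low}), all $n$ of these
sets are nonempty. The group $G$ permutes them and is transitive on $X$,
so they have equal sizes. Thus $q+1$ divides $|X|$, which divides
$|C|=q^{q-1}$. This is a contradiction.

\subsection{The length $q^2+q+1$}
Here $w=q^2$ and $\delta=q^{-3}$. Lemma~\ref{l:many} with $d=2$ gives
$|\cZ|>q^2$. Comparing this with (\ref{e:few}), we obtain
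\begin{equation}\label{e:dense}
 \frac{(1-\rho)^2}{\rho}<\frac{r-1}{r^2}<\frac1r
\end{equation}
for every choice of $R$ and $S$. The left side decreases in $\rho$ and
equals $4/15$ at $\rho=3/5$, while $(r-1)/r^2\le1/4$. Therefore,
\begin{equation}\label{e:35}
 \rho>3/5.
\end{equation}

\begin{lemma}\label{l:two}
The number $q$ has exactly two prime divisors.
\end{lemma}
\begin{IEEEproof}
Otherwise, take for $R$ the product of two factors $Q_p$, of sizes
$q_1<q_2$. Then $\rho$ does not exceed the density of the projection of
$C$ to the factor of size $q_1$. Applying Lemma~\ref{l:bf} to that
projection and using $q\ge2q_1q_2$, we get
$$
 1-\rho>\frac{q/q_1-1}{q}\ge\frac1{q_1}\Big(1-\frac1{2q_2}\Big).
$$
So, $(1-\rho)^2>(q_2-1)/(q_1^2q_2)\ge1/r$, contrary to (\ref{e:dense}).
\end{IEEEproof}

From now on, $r<s$ are prime powers, and $p$ is the prime that divides
$s$.

\begin{lemma}\label{l:ab}
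We have $\rho=ab/r^3$, where $a\le r-1$ and $b\le r^2$ are integers that
are powers of $p$.
\end{lemma}
\begin{IEEEproof}
Let $P$ be a Sylow $p$-subgroup of $G$. Since $G$ is transitive on $C$ and
$|C|=r^{n-3}s^{n-3}$, the size of every $P$-orbit on $C$ is divisible by
$s^{n-3}$. Since $p$ does not divide $r^n$, the group $P$ fixes a word
$x_0\in R^n$. The map that sends $y$ to the codeword nearest to $(x_0,y)$
commutes with $P$. Hence the size of every $P$-orbit on $S^n$ is also
divisible by $s^{n-3}$.

In particular, $s^{n-3}$ divides $|Y|$; symmetrically, $r^{n-3}$ divides
$|X|$. Both $|X|$ and $|Y|$ divide $|C|$. So,
$$
 \rho=\frac{k}{r^3},\qquad\tau=\frac{k'}{s^3},\qquad
 |C_x|=\frac{s^{n-3}}{k}\quad(x\in X),
$$
where $k$ is a power of $p$ and $k'$ is prime to $p$. By (\ref{e:35}),
$k>r$. Thus $p$ divides $|X|$. The $G$-orbit of $x_0$ has size prime to
$p$, so $x_0\notin X$. By (\ref{e:lines}), the word $x_0$ has exactly
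$rw\rho=ks^2$ neighbors in $X$.

Let $\Omega$ be a $P$-orbit on these neighbors. For $x\in\Omega$, let
$i(x)$ be the coordinate in which $x$ differs from $x_0$; then
$x\notin X_{i(x)}$. Consider the triples $(x,y,y')$ such that
$x\in\Omega$, $y\in C_x$, $y'\in Y$, and $y'$ agrees with $y$ outside
$i(x)$. By Lemma~\ref{l:avg}, their number is
$$
 |\Omega|\cdot|C_x|\cdot s\tau=\frac{|\Omega|\,k'}{ks^2}\cdot s^{n-3}.
$$
The number of triples with a given $y'$ is constant on every $P$-orbit in
$Y$, so the total is divisible by $s^{n-3}$. Hence $ks^2$ divides
$|\Omega|$, and $\Omega$ contains all the neighbors of $x_0$ in $X$.

Consequently, the lines through $x_0$ that meet $X$ all meet it in the
same number $a\le r-1$ of words. If there are $m$ such lines, then
$am=ks^2$. So, $a$ is a power of $p$, and so is the integer $b=k/a$.
Finally,
$$
 b=\frac{m}{s^2}\le\frac{n}{s^2}=r^2+\frac rs+\frac1{s^2}<r^2+1.
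$$
\end{IEEEproof}

\begin{lemma}\label{l:cube}
We have $\rho=(a/r)^3$.
\end{lemma}
\begin{IEEEproof}
The ratio $b/a^2=\rho\,(r/a)^3$ is a power of $p$ with an integer
exponent, and it exceeds $1/2$. So, either $b=a^2$, as claimed, or
$b\ge pa^2$. In the second case,
$$
 \rho^2=\frac{a^2b^2}{r^6}\le\frac{b^3}{pr^6}\le\frac1p,
$$
and (\ref{e:35}) forces $p=2$. Then
$(1-\rho)^2/\rho\ge3/\sqrt2-2>1/9$, and (\ref{e:dense}) leaves only
$r=3,5,7$. For these values, Lemma~\ref{l:ab} bounds $\rho$ by $16/27$,
$64/125$, and $128/343$, respectively. Each bound contradicts
(\ref{e:35}).
\end{IEEEproof}

Put $h=r-a\ge1$ and $\varepsilon=h/r$, so that $\rho=(1-\varepsilon)^3$
and
$$
 1-\rho=\varepsilon(3-3\varepsilon+\varepsilon^2)
 \ge3\varepsilon(1-\varepsilon).
$$
By (\ref{e:dense}), $9h\varepsilon=9r\varepsilon^2<1$. Further,
$r\rho=r-3h+\theta$, where $\theta=h\varepsilon(3-\varepsilon)$. These
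formulas show that
$$
 0<1-\rho<\varepsilon(3-\varepsilon)\le\theta<1/3.
$$
Thus $\theta$ is the fractional part of $r\rho$, and
$\theta(1-\theta)>\rho(1-\rho)$.

For every $i$, the function $r\E_i\alpha$ takes integer values and has
mean $r\rho$. So, its variance is at least $\theta(1-\theta)$. But by
(\ref{e:face}), the average of these $n$ variances is
$$
 \frac{r^2}{n}\sum_{i=1}^n\sum_{Z\ni i}\|\alpha_Z\|^2
 =\frac{r^2u}{n}\,\rho(1-\rho)<\frac rs\,\rho(1-\rho).
$$
As $r<s$, this is a contradiction. Theorem~\ref{t:main} is proved.

\section{Remarks, examples, and further research}\label{s:rem}
\subsection{On the hypotheses}
\begin{remark}
For multifold codes, the setting of Section~\ref{s:p2} does occur. Take
$Q=\mathbb Z_q$, $n=qu+1$, and the code defined by $z_1+\cdots+z_w=0$. It
is $w$-fold $1$-perfect and has uniform projections, with $\delta=1/q$,
$\rho=1/r$, and $\tau=1/s$. The family $\cZ$ consists of the single set
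$\{w+1,\ldots,n\}$, and (\ref{e:up}) holds with equality. In general,
Theorem~\ref{t:uni} shows that if a multifold $1$-perfect code is an orbit
of a split group, then the denominator of its density is a prime power or
a divisor of $q^3$.
\end{remark}

\begin{remark}
In Section~\ref{s:p2}, the coprimality of $r$ and $s$ is used only in
Lemma~\ref{l:many}. It cannot be dropped from Corollary~\ref{c:uni}: the
quaternary Hamming codes are additive over $\mathbb Z_2\times\mathbb Z_2$,
and so they all have uniform projections.
\end{remark}

\subsection{Arbitrary transitive codes}
If $q$ is a power of a prime $p$, then every transitive $1$-perfect code
is an orbit of a Sylow $p$-subgroup of its automorphism group. So, over
the alphabets where $1$-perfect codes are known, condition (c) of
Corollary~\ref{c:main} costs no generality. For other $q$, we have not
shown that a transitive code is an orbit of a split group, and the
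following case remains open.

\begin{problem}\label{pr}
Can a $1$-perfect code of length $n>1$ over an alphabet whose size is not
a prime power be an orbit of a group of isometries with unrestricted
permutations $\psi_i$?
\end{problem}

\end{document}
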